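\documentclass[reqno]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Gap}{\mathsf{GapNC}^1}
\newcommand{\Pos}{\mathsf{PosSLP}}
\newcommand{\CMP}{\mathsf{CMP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Capelli}{\mathsf{Cap}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\crs}{\mathsf{cr}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A Barrington Theorem for Matrix Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Circuits over $\SL_3(\Z)$ can simulate arbitrary arithmetic circuits. It is shown that the
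same holds for every finitely generated subgroup or submonoid of $\GL_d(\Z)$ that is not
virtually solvable: the value of an arithmetic circuit is obtained by applying a fixed rational
function to the values of four matrix circuits and rounding. For each such monoid, testing a
suitable fixed semialgebraic condition on circuits is therefore equivalent to $\Pos$, and
iterated multiplication is complete for $\Gap$. Since iterated multiplication in a virtually
solvable monoid is in $\NC^1$, this yields a dichotomy for all finitely generated submonoids of
$\GL_d(\Z)$. In dimension two, it is already $\Pos$-complete to compare the traces of two
circuits.
\end{abstract}

\section{Introduction}

The computational power of a finite group is governed by solvability. Barrington
\cite{Bar89} proved that products in any finite non-solvable group can simulate Boolean
formulas. Beaudry, McKenzie, P\'eladeau and Th\'erien \cite{BMPT97} showed that circuit
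evaluation is $\mathsf{P}$-complete for these groups and lies in $\NC^2$ for finite solvable
groups. For infinite groups of integer matrices, the natural counterparts of Boolean formulas and
circuits are arithmetic formulas and circuits. Which matrix groups can simulate them?

K\"onig and Lohrey \cite{KL15} studied this correspondence through the \emph{compressed word
problem}, which asks whether a circuit over a group evaluates to the identity. They showed that
nontrivial finitely generated (f.g.) torsion-free nilpotent groups correspond to addition
circuits, and that some polycyclic groups simulate skew circuits. General arithmetic circuits are
simulated by $\SL_3(\Z)$ \cite{Loh14}, by a construction of Ben-Or and Cleve \cite{BC92} that
relies on commutator relations between elementary matrices. Many matrix groups have no such
relations. They may be free, or contain no unipotent element other than the identity. For free
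groups the compressed word problem is in $\mathsf{P}$ \cite{Loh06}. Moreover, Allender and Wang
\cite{AW16} proved that products of $2\times 2$ matrices with affine linear entries cannot compute
all polynomials. All this suggests that the ability to simulate arithmetic circuits is special to
groups like $\SL_3(\Z)$.

We show that it is shared by every f.g. submonoid $M$ of $\GL_d(\Z)$ that is not virtually
solvable, provided one may inspect the resulting matrices and not only compare them with the
identity. In Section~\ref{sec-sim} we construct a rational function $F$ that depends only on $M$,
and we translate each arithmetic circuit into four circuits over $M$. The function $F$, applied to
their values, differs from the value of the arithmetic circuit by at most $1/4$. The translation
takes polynomial time, turns circuits of logarithmic depth into words of polynomial length, and
uses no inverses.

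Section~\ref{sec-pos} draws the consequences for circuits. Recall that $\Pos$ asks whether an
arithmetic circuit computes a positive integer \cite{ABKM09}. For every $M$ as above there is a
fixed semialgebraic condition on four matrices such that testing it on circuits over $M$ is
equivalent to $\Pos$. In particular, this test is at least as hard as polynomial identity testing
for unrestricted circuits. For $d=2$ it suffices to compare two traces. An example is the free
monoid $\SL_2(\mathbb{N})$, which is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Equality of two circuits over it can
be tested in polynomial time, but deciding which has the larger trace is $\Pos$-complete.

Section~\ref{sec-words} deals with explicitly given words. Computing their value is in $\NC^1$ if
$M$ is virtually solvable, and is complete for $\Gap$ otherwise. The first half is essentially
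contained in \cite{KL15}. For $\SL_2(\mathbb{N})$ the problem amounts to counting paths in planar
branching programs of width two. This was known to be $\NC^1$-hard, and it was asked whether it
belongs to $\NC^1$ \cite{AABDL99,MSS12}. By our result, it does if and only if all of $\Gap$ can be
computed in $\NC^1$.

The closest earlier work is by Bringmann, Ikenmeyer and Zuiddam \cite{BIZ18}, who showed that
$2\times 2$ matrices can \emph{approximate} all arithmetic formulas. We follow them in computing
only up to a small error. Their matrices contain a parameter that tends to zero, whereas ours come
from a prescribed discrete monoid. We store a number in the difference between the contraction
rates of two long words, and we read it by means of cross ratios. High powers of a contracting
element are used as in the work of Tits \cite{Tits72} and Benoist \cite{Ben97}, and the relation
between cross ratios and translation lengths goes back to Otal \cite{Otal92}. In higher dimension
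a contraction is accompanied by a linear map that we cannot control. We remove it with the Capelli
polynomial, a classical tool from the theory of polynomial identities \cite{Row80}.

We do not settle whether the compressed word problem for polycyclic groups is in $\mathsf{P}$. Nor
do we obtain new lower bounds for the identity test itself. The example of free groups shows that
this test cannot replace our semialgebraic one unless $\Pos\in\mathsf{P}$.

\section{Arithmetic circuits} \label{sec-circuits}

An \emph{arithmetic circuit} $\mathcal{C}$ has input gates labelled with $-1$, $0$ or $1$, binary
addition and multiplication gates, and one output gate. It computes an integer $\val(\mathcal{C})$.
The problem $\Pos$ asks whether $\val(\mathcal{C})>0$. Polynomial identity testing over $\Z$
reduces to $\Pos$, and $\Pos$ belongs to the counting hierarchy \cite{ABKM09}; see also
\cite{BDJ24}.

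A \emph{layered circuit of depth $n\geq1$} has layers $0,\ldots,n$. Layer $0$ consists of input
gates. Every gate in layer $j\geq 1$ computes $f_1f_2+f_3f_4$, where the $f_i$ are the values of
four (not necessarily distinct) gates in layer $j-1$. Each layer has a distinguished gate of value
$1$, and the output gate lies in layer $n$.

\begin{lemma} \label{lem-layer}
From an arithmetic circuit and a unary upper bound $n\geq 1$ on its depth, one can compute in
logarithmic space a layered circuit of depth $n$ with the same value.
\end{lemma}

\begin{proof}
Add input gates for $0$ and $1$ and put a copy of every gate into every layer. In layer $0$, the
copies of the inner gates get the value $0$. In the other layers, an addition, a multiplication and
an input gate are realized as $f\cdot1+f'\cdot1$, as $f\cdot f'+0\cdot0$ and as
$f\cdot1+0\cdot0$, respectively. The copy of a gate in layer $j$ is correct as soon as $j$ is at
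least the depth of that gate. \qed
\end{proof}

\section{Complexity classes}

All circuit families are logspace-uniform. We use $\TC^0$ and $\NC^1$ also for the corresponding
classes of functions. Iterated addition, iterated multiplication and division of integers are in
$\TC^0$, and so are iterated multiplication and division with remainder of monic integer
polynomials in one variable \cite{HAB02}. The first $n$ bits of a fixed real algebraic number can
be computed in $\TC^0$ from $1^n$ \cite{Jer12}.

The class $\Gap$ \cite{CMTV98} consists of the functions $\{0,1\}^*\to\Z$ that are computed by
families of arithmetic circuits of polynomial size and logarithmic depth, where input gates may
also carry input bits. We call a function \emph{$\Gap$-hard} if every function in $\Gap$ can be
computed, in binary, by $\TC^0$-circuits with oracle gates for it. It is open whether all functions
in $\Gap$ are in $\NC^1$. Jung \cite{Jung85} showed that Boolean depth $O(\log n\log^* n)$
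suffices.

\section{Matrices and groups} \label{sec-groups}

We use the basic theory of linear algebraic groups and their representations
\cite{Bor91,Hum72}. All groups, representations and bases below are defined over the algebraic
numbers.

A submonoid $M$ of $\GL_d(\Z)$ is \emph{virtually solvable} if the group that it generates has a
solvable subgroup of finite index. The Zariski closure $\bG$ of $M$ in $\GL_d(\C)$ is an algebraic
group defined over $\Q$. The monoid $M$ is virtually solvable if and only if the identity component
$\bG^0$ is solvable. Note that $\bG^0\subseteq\SL_d(\C)$ and that $M\cap\bG^0$ is Zariski dense in
$\bG^0$.

Suppose that $M$ is not virtually solvable. Dividing $\bG^0$ by its radical and then by the centre
gives a nontrivial semisimple group $\bH_{\mathrm{ad}}$. Let $\bH$ be its simply connected cover,
and let $\Gamma\subseteq\bH$ be the preimage of the image of $M\cap\bG^0$ in $\bH_{\mathrm{ad}}$.
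Then $\Gamma$ is a Zariski dense submonoid of $\bH$ that consists of algebraic points.

\begin{lemma} \label{lem-g}
There is a semisimple element $g\in\Gamma$ such that $\Ad(g)$ has an eigenvalue of modulus
different from $1$.
\end{lemma}

\begin{proof}
The Lie algebra of $\bH$ is a rational subquotient of the space of $d\times d$ matrices, on which
$M\cap \bG^0$ acts by conjugation and preserves the lattice of integer matrices. Hence
$\tr\,\Ad(x)\in\Z$ for all $x\in\Gamma$. The semisimple elements of $\bH$ contain a dense open set,
so the semisimple elements of $\Gamma$ are Zariski dense. If the lemma were false, then
$\tr\,\Ad$ would take only finitely many values on them and would be constant on $\bH$. But it is
not constant on a maximal torus. \qed
\end{proof}

The next lemma is a form of Liouville's inequality.

\begin{lemma} \label{lem-liouville}
Fix a finite set $\Omega$ of square matrices of the same dimension with algebraic entries. Fix
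also a polynomial with algebraic coefficients in the entries of $k$ matrices. Its value at $k$
words over $\Omega$ of length at most $m$ (where $m\geq1$) is either zero or has modulus between
$2^{-O(m)}$ and $2^{O(m)}$.
\end{lemma}

\begin{proof}
The value lies in a fixed number field. After multiplication with a positive integer of size
$2^{O(m)}$, it is an algebraic integer whose conjugates all have modulus at most $2^{O(m)}$. If it
is nonzero, then the product of these conjugates has modulus at least $1$. \qed
\end{proof}

The \emph{Capelli polynomial} is the noncommutative polynomial
\[
\Capelli_N(P_1,\ldots,P_N;Q_1,\ldots,Q_{N-1})=
\sum_{\pi\in S_N}\sgn(\pi)\,P_{\pi(1)}Q_1P_{\pi(2)}Q_2\cdots Q_{N-1}P_{\pi(N)} .
\]
We need the following well-known properties; see \cite{Row80}.

\begin{lemma} \label{lem-capelli}
Consider $\Capelli_N$ on complex $e\times e$ matrices. If $N>e^2$, then it vanishes identically. If
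$N=e^2$, then its values span $\C^{e\times e}$, and for all $C,C'\in\C^{e\times e}$,
\[
\Capelli_N(CP_1C',\ldots,CP_NC';Q)=(\det C\cdot\det C')^e\cdot\Capelli_N(P_1,\ldots,P_N;Q).
\]
\end{lemma}

\begin{proof}
The polynomial is multilinear and alternating in the $P_i$. This gives the first claim. It also
gives the formula, because the linear map $P\mapsto CPC'$ has determinant
$(\det C\cdot\det C')^e$. Now let $N=e^2$, and let $P_1,\ldots,P_N$ list all matrix units, where
$P_i$ has its $1$ in position $(a_i,b_i)$. Let $Q_i$ have its $1$ in position $(b_i,a_{i+1})$. A
nonzero summand requires $b_{\pi(i)}=b_i$ for $i<N$ and $a_{\pi(i)}=a_i$ for $i>1$, which forces
$\pi$ to be the identity. So the value is the matrix unit with position $(a_1,b_N)$. Every position
occurs for a suitable order of the $P_i$. \qed
\end{proof}

\section{Straight-line programs and the compressed membership problem}

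Let $\Sigma\subseteq\GL_d(\Z)$ be a finite generating set of the monoid $M$. A \emph{straight-line
program} (SLP) over $\Sigma$ is a circuit whose input gates carry elements of $\Sigma$ (or the
empty word) and whose inner gates concatenate two words. It produces a single word, possibly of
exponential length. We write $\val(\mathcal{G})\in M$ for the matrix to which the word of the SLP
$\mathcal{G}$ evaluates. Groups are covered by taking $\Sigma$ closed under inverses.

A set is \emph{semialgebraic} if it is defined by a Boolean combination of polynomial inequalities
with integer coefficients. By the Tarski--Seidenberg theorem, it makes no difference if real
algebraic coefficients are allowed. For a fixed semialgebraic set
$S\subseteq(\mathbb{R}^{d\times d})^k$, the \emph{compressed membership problem} $\CMP(M,S)$ asks
whether $k$ given SLPs satisfy $(\val(\mathcal{G}_1),\ldots,\val(\mathcal{G}_k))\in S$. The
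compressed word problem is the case where $k=1$ and $S$ contains only the identity matrix.

\section{Simulating arithmetic circuits by matrix circuits} \label{sec-sim}

This section proves the following theorem, from which all our other results are derived.

\begin{theorem} \label{thm-sim}
Let $\Sigma\subseteq\GL_d(\Z)$ be a finite set that generates a monoid which is not virtually
solvable. There are a constant $c$ and a rational function $F$ in $4d^2$ variables with real
algebraic coefficients such that the following holds. From a layered circuit $\mathcal{C}$ of depth
$n$ one can compute in polynomial time SLPs $\mathcal{G}_1,\ldots,\mathcal{G}_4$ over $\Sigma$,
producing words of length at most $c^{n+1}$, such that $F$ is defined at their values and
\[
\bigl|F(\val(\mathcal{G}_1),\ldots,\val(\mathcal{G}_4))-\val(\mathcal{C})\bigr|\leq \tfrac14 .
\]
\end{theorem}

The idea is easiest to see in $\SL_2$. Let $g$ be diagonal with $|g_{11}|>1$, and let $\phi(x)$ be
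the upper left entry of $x$. Then $\phi$ is almost multiplicative on words that are separated by
high powers of $g$, and so is $\psi=\phi^{-2}$. A pair of words $(u,v)$ will store the number
$\psi(u)-\psi(v)$, up to a scaling factor. A product of two stored numbers is then a signed sum of
values of $\psi$. To store such a sum in a new pair, we use that the cross ratio
$\phi(hwh')\phi(w)/(\phi(hw)\phi(wh'))$ is close to $1+\gamma\psi(w)$ for a constant $\gamma$.
Multiplying cross ratios thus adds values of $\psi$. Their numerators are collected in one word and
their denominators in the other.

We now turn to the general case. Take $\bH$, $\Gamma$ and $g$ from Section~\ref{sec-groups}, and a
maximal torus $T$ that contains $g$. The map $\alpha\mapsto\log|\alpha(g)|$ on roots is the
restriction of a nonzero linear form. We can therefore choose a set $\Delta$ of simple roots with
$|\alpha(g)|\geq1$ for all $\alpha\in\Delta$. Put
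\[
\Theta=\{\alpha\in\Delta\mid|\alpha(g)|>1\}\neq\emptyset,\qquad
r_\alpha=|\alpha(g)|^{-1},\qquad r=\max_{\alpha\in\Theta}r_\alpha<1 .
\]
Let $L$ be the Levi subgroup with simple roots $\Delta\setminus\Theta$. Let $R^+$ and $R^-$ be the
unipotent radicals of the corresponding standard and opposite parabolic subgroups. The set
$R^-LR^+$ is open and dense in $\bH$.

For $\alpha\in\Theta$, let $\mathcal{V}_\alpha$ be the irreducible representation whose highest
weight is the fundamental weight $\omega_\alpha$, and let $\mathbf{v}_\alpha$ be a highest weight
vector. Every other weight has the form $\omega_\alpha-\sum_{\beta\in\Delta}n_\beta\beta$ with all
$n_\beta\geq0$ and $n_\alpha\geq1$. Sorting the weights according to whether
$\sum_{\beta\in\Theta}n_\beta$ is $0$, $1$ or larger gives a decomposition into $L$-modules
\[
\mathcal{V}_\alpha=\C\mathbf{v}_\alpha\oplus E_\alpha\oplus E'_\alpha .
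\]
We fix a basis of weight vectors that starts with $\mathbf{v}_\alpha$. Let $\phi_\alpha(x)$ be the
upper left entry of the matrix of $x\in\bH$ on $\mathcal{V}_\alpha$. We call $x$ \emph{admissible}
if $\phi_\alpha(x)\neq0$ for all $\alpha\in\Theta$. In this case the matrix can be written uniquely
as
\[
\phi_\alpha(x)\cdot\begin{pmatrix}1&\eta_\alpha(x)\\
\xi_\alpha(x)\ &\kappa_\alpha(x)+\xi_\alpha(x)\eta_\alpha(x)\end{pmatrix},
\]
where $\xi_\alpha(x)$ is a column, $\eta_\alpha(x)$ is a row, and $\kappa_\alpha(x)$ is an
endomorphism of $E_\alpha\oplus E'_\alpha$. We write $\bar\xi_\alpha$, $\bar\eta_\alpha$ and
$\bar\kappa_\alpha$ for the blocks that belong to $E_\alpha$. The index $\alpha$ is dropped when it
is clear.

Let $x,y$ be admissible and $\tau=1+\eta(x)\xi(y)$. Multiplying the two matrices gives
$\phi(xy)=\tau\phi(x)\phi(y)$ and, if $\tau\neq0$,
\begin{equation} \label{eq-product}
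\begin{gathered}
\xi(xy)=\xi(x)+\tau^{-1}\kappa(x)\xi(y),\qquad
\eta(xy)=\eta(y)+\tau^{-1}\eta(x)\kappa(y),\\
\kappa(xy)=\tau^{-1}\kappa(x)\bigl(I-\tau^{-1}\xi(y)\eta(x)\bigr)\kappa(y).
\end{gathered}
\end{equation}
In the same way, for admissible $h,w,h',hw,wh'$,
\begin{equation} \label{eq-cross}
\frac{\phi(hwh')\,\phi(w)}{\phi(hw)\,\phi(wh')}
=1+\frac{\eta(h)\kappa(w)\xi(h')}{(1+\eta(h)\xi(w))\,(1+\eta(w)\xi(h'))} .
\end{equation}

\begin{lemma} \label{lem-structure}
The following statements hold, where $\alpha\in\Theta$.
\begin{enumerate}
\item The matrices $\bar\kappa_\alpha(x)$ with $x\in\bH$ admissible span all endomorphisms of
$E_\alpha$. Moreover, $\bar\xi_\alpha$ and $\bar\eta_\alpha$ are not identically zero.
\item There is an integer matrix $(a_{\alpha\beta})_{\alpha,\beta\in\Theta}$, all of whose
principal submatrices are invertible, such that
$\det\bar\kappa_\alpha(x)=\prod_{\beta\in\Theta}\phi_\beta(x)^{-a_{\alpha\beta}}$ for all
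admissible $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $R^-$ and $R^+$ act on $\mathcal{V}_\alpha$ by block lower and block upper unitriangular
matrices, and $L$ acts by block diagonal matrices. Hence, for $x\in R^-\ell R^+$ with $\ell\in L$,
we have $\phi_\alpha(x)=\phi_\alpha(\ell)$ and
$\bar\kappa_\alpha(x)=\phi_\alpha(\ell)^{-1}\ell|_{E_\alpha}$. The restriction of $\phi_\alpha$ to
$L$ is a character that extends $\omega_\alpha$.

Let $X_{\pm\beta}$ ($\beta\in\Delta$) be root vectors. The space $\mathcal{V}_\alpha$ is spanned by
the products of the $X_{-\beta}$ applied to $\mathbf{v}_\alpha$, and $X_{-\beta}\mathbf{v}_\alpha=0$
for $\beta\neq\alpha$. So $E_\alpha$ is generated from $X_{-\alpha}\mathbf{v}_\alpha\neq0$ by the
$X_{-\beta}$ with $\beta\notin\Theta$. This vector is annihilated by all $X_\beta$ with
$\beta\notin\Theta$. Thus $E_\alpha$ is a finite-dimensional highest weight module for $L$, and
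hence irreducible. Burnside's theorem gives the first part of (1). For the second part, take
$x=\exp(X_{-\alpha})$ and $x=\exp(X_\alpha)$.

For (2), note that $\det\bar\kappa_\alpha$ restricts to a character of $L$. Write its restriction
to $T$ additively as $-\sigma_\alpha$. Fix an inner product that is invariant under the Weyl group.
Since $\sigma_\alpha$ comes from a character of $L$, it is orthogonal to $\Delta\setminus\Theta$.
Therefore $\sigma_\alpha=\sum_{\beta\in\Theta}a_{\alpha\beta}\omega_\beta$ with the integers
$a_{\alpha\beta}=2(\sigma_\alpha,\beta)/(\beta,\beta)$. The claimed identity follows on $L$, then on
$R^-LR^+$, and by density for all admissible $x$.

By the definition of $E_\alpha$, the vector $\sigma_\alpha$ is congruent to
$(\dim E_\alpha)\alpha$ modulo the span of $\Delta\setminus\Theta$. So
$\sigma_\alpha=(\dim E_\alpha)\alpha'$, where $\alpha'$ is the orthogonal projection of $\alpha$ to
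$(\Delta\setminus\Theta)^\perp$. We obtain
\[
a_{\alpha\beta}=\dim E_\alpha\cdot(\alpha',\beta')\cdot 2/(\beta,\beta).
\]
The vectors $\alpha'$ ($\alpha\in\Theta$) are linearly independent. Hence every principal submatrix
is a positive definite matrix multiplied by invertible diagonal matrices on both sides. \qed
\end{proof}

The computation will take place in the roots that are contracted most slowly. Define
\[
\begin{gathered}
e=\max\{\dim E_\alpha\mid \alpha\in\Theta,\ r_\alpha=r\},\qquad N=e^2,\\
\Lambda=\{\alpha\in\Theta\mid r_\alpha=r,\ \dim E_\alpha=e\}.
\end{gathered}
\]
For admissible $x$, let $\psi(x)\in\C^\Lambda$ be the vector with the entries
$\psi_\alpha(x)=(\det\bar\kappa_\alpha(x))^e$. By Lemma~\ref{lem-structure} these are fixed
monomials in the $\phi_\beta(x)^{\pm1}$. Note that $|\psi_\alpha(g)|=r^N$ for all
$\alpha\in\Lambda$. Products, quotients and powers of vectors in $\C^\Lambda$ are taken entrywise,
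$\mathbf{1}$ is the vector of ones, and $\|\cdot\|$ is the maximum norm.

For $\alpha\in\Lambda$ and $p_1,\ldots,p_N,q_1,\ldots,q_{N-1},h,h'\in\bH$ consider
\[
\gamma_\alpha=\bar\eta(h)\cdot
\Capelli_N\bigl(\bar\kappa(p_1),\ldots,\bar\kappa(p_N);
\bar\kappa(q_1),\ldots,\bar\kappa(q_{N-1})\bigr)\cdot\bar\xi(h').
\]
By multilinearity and Lemmas~\ref{lem-capelli} and~\ref{lem-structure}, this is a nonzero rational
function on $\bH^{2N+1}$. Since $\Gamma$ is Zariski dense, we can fix admissible elements
$p_i,q_i,h,h'\in\Gamma$ with $\gamma_\alpha\neq0$ for all $\alpha\in\Lambda$. Together with $g$
they form a finite alphabet $\Omega$. Until the proof of Theorem~\ref{thm-sim}, all words are over
$\Omega$ and are identified with their values in $\bH$. The empty word is admissible; it has
$\phi=1$, $\xi=0$, $\eta=0$ and $\kappa=I$.

All constants below, including those in the $O$-notation, depend only on the data fixed so far. By
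Lemma~\ref{lem-liouville}, the quantities $\phi^{\pm1}$, $\xi$, $\eta$, $\kappa$ and $\psi$ have
norm at most $2^{O(m)}$ on admissible words of length at most $m$. Fix $\theta<1$ such that
$\theta\geq r$ and $\theta\geq r_\beta/r$ for all $\beta\in\Theta$ with $r_\beta<r$. Given integers
$K\geq m\geq1$, the symbol $\E$ stands for any number, vector or matrix of norm at most
$\theta^K2^{O(m)}$. We always assume $K\geq c_0m$, where the constant $c_0$ is so large that each
of the finitely many terms $\E$ below has norm at most $1/2$.

\begin{lemma} \label{lem-sep}
Let $k$ be a constant, let $x_0,\ldots,x_k$ be admissible words of length at most $m$, and let
$w=x_0g^Kx_1g^K\cdots g^Kx_k$. Then $w$ is admissible, and for every $\alpha\in\Theta$, with
$D=\kappa(g^K)$,
\begin{align*}
\phi(w)&=\phi(g)^{kK}\phi(x_0)\cdots\phi(x_k)\,(1+\E),\\
\xi(w)&=\xi(x_0)+\E,\qquad \eta(w)=\eta(x_k)+\E,\\
\kappa(w)&=\kappa(x_0)D\kappa(x_1)D\cdots D\kappa(x_k)+r_\alpha^{kK}\E .
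\end{align*}
\end{lemma}

\begin{proof}
The matrix $D$ is diagonal. Its entries have modulus $r_\alpha^K$ on $E_\alpha$ and at most
$(r_\alpha r)^K$ on $E'_\alpha$. We use induction on $k$; the case $k=0$ is trivial. Write $w=x_0y$
with $y=g^Kw'$. Since $\xi(g^K)$ and $\eta(g^K)$ vanish, \eqref{eq-product} gives
\[
\phi(y)=\phi(g)^K\phi(w'),\quad \xi(y)=D\xi(w'),\quad \eta(y)=\eta(w'),\quad
\kappa(y)=D\kappa(w').
\]
By induction, $\xi(y)=\E$ and $\|\kappa(y)\|\leq r_\alpha^{kK}2^{O(m)}$; in particular
$\kappa(y)=\E$. Hence $\tau=1+\eta(x_0)\xi(y)=1+\E$, and all claims follow by applying
\eqref{eq-product} to $x_0$ and $y$. \qed
\end{proof}

Let $\crs_\beta(w)$ denote the left-hand side of \eqref{eq-cross} for $\phi=\phi_\beta$ and our
fixed $h,h'$. For words $y,z$ and $\pi\in S_N$, put $x=g^Kyg^Kzg^K$ and
\[
w_\pi(y,z)=(x\,p_{\pi(1)}\,g^K)\,q_1\,(x\,p_{\pi(2)}\,g^K)\,q_2\cdots
q_{N-1}\,(x\,p_{\pi(N)}\,g^K).
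\]
For $\beta\in\Lambda$ let $t_\beta=\gamma_\beta\psi_\beta(g)^{4K}$. Thus
$|t_\beta|=|\gamma_\beta|\,r^{4NK}$.

\begin{lemma} \label{lem-channel}
Let $y,z$ be admissible words of length at most $m$, and let $\beta\in\Theta$. Then
\[
\prod_{\pi\in S_N}\crs_\beta(w_\pi(y,z))^{\sgn(\pi)}=
\begin{cases}
1+t_\beta\,\psi_\beta(y)\psi_\beta(z)+r^{4NK}\E&\text{ if }\beta\in\Lambda,\\
1+r^{4NK}\E&\text{ otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The word $w=w_\pi(y,z)$ has the form considered in Lemma~\ref{lem-sep}, with $k=4N$ and with $x_0$
and $x_k$ empty. The same lemma shows that $hw$, $wh'$ and $hwh'$ are admissible. We get
$\xi(w)=\E$, $\eta(w)=\E$ and $\|\kappa(w)\|\leq r_\beta^{4NK}2^{O(m)}$. So \eqref{eq-cross} gives
\[
\crs_\beta(w)=1+\eta(h)\kappa(w)\xi(h')+r^{4NK}\E .
\]
The middle term has modulus at most $r^{4NK}2^{O(m)}$. Products of two such terms are therefore
absorbed by the error, and the product in the lemma equals
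\begin{equation} \label{eq-sum}
1+\sum_{\pi\in S_N}\sgn(\pi)\,\eta(h)\,\kappa(w_\pi(y,z))\,\xi(h')+r^{4NK}\E .
\end{equation}
If $r_\beta<r$, then every summand is of the form $r^{4NK}\E$, and we are done.

Let $r_\beta=r$. In the formula for $\kappa(w)$ from Lemma~\ref{lem-sep}, we replace the entries of
each $D$ on $E'_\beta$ by zero. This changes the result by $r^{4NK}\E$. The product begins and ends
with $D$, and any two of its other factors are separated by $D$. Hence only the blocks belonging to
$E_\beta$ remain. Put $\bar D=\bar\kappa(g)^K$ and
$C=\bar D\,\bar\kappa(y)\,\bar D\,\bar\kappa(z)\,\bar D$. Up to $r^{4NK}\E$, the sum in
\eqref{eq-sum} is
\[
\bar\eta(h)\cdot\Capelli_N\bigl(C\bar\kappa(p_1)\bar D,\ldots,C\bar\kappa(p_N)\bar D;\
\bar\kappa(q_1),\ldots,\bar\kappa(q_{N-1})\bigr)\cdot\bar\xi(h').
\]
By Lemma~\ref{lem-capelli}, this is zero if $\dim E_\beta<e$. If $\dim E_\beta=e$, then it equals
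$(\det C\cdot\det\bar D)^e\gamma_\beta=t_\beta\psi_\beta(y)\psi_\beta(z)$. \qed
\end{proof}

Next we combine these cross ratios. Let $k\in\{1,8\}$, and let $(\varepsilon_i,y_i,z_i)$ for
$1\leq i\leq k$ be triples consisting of a sign and two admissible words of length at most $m$. We
build two lists of words. For each $i$ and $\pi$, let $w=w_\pi(y_i,z_i)$. If
$\varepsilon_i\sgn(\pi)=1$, we append $hwh'$ and $w$ to the first list, and $hw$ and $wh'$ to the
second list. Otherwise we exchange the roles of the lists. Let $u$ and $v$ be the concatenations of
the first and the second list, with $g^{c_1K}$ inserted between consecutive members. The constant
$c_1$ is chosen in the next proof. We call $(u,v)$ the \emph{gadget} of the triples.

Define the linear map $A_K$ on $\C^\Lambda$ by
$A_K(s)_\alpha=-e\sum_{\beta\in\Lambda}a_{\alpha\beta}t_\beta s_\beta$. By
Lemma~\ref{lem-structure}(2), there is a constant $a\geq1$ such that
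\begin{equation} \label{eq-A}
a^{-1}r^{4NK}\|s\|\leq\|A_K(s)\|\leq a\,r^{4NK}\|s\|\qquad\text{for all }s\in\C^\Lambda .
\end{equation}

\begin{lemma} \label{lem-gadget}
The words $u$ and $v$ of the gadget are admissible and have length $O(K)$. They satisfy
\begin{equation} \label{eq-ratio}
\psi(u)/\psi(v)=\mathbf{1}+A_K\Bigl(\sum_{i=1}^k\varepsilon_i\,\psi(y_i)\psi(z_i)\Bigr)
+r^{4NK}\E .
\end{equation}
Moreover, both $\psi(u)$ and $\psi(v)$ are of the form
\begin{equation} \label{eq-base}
\chi\cdot\psi(g)^J\cdot\prod_{i=1}^k\bigl(\psi(y_i)\psi(z_i)\bigr)^{2N\cdot N!}\cdot
(\mathbf{1}+\E),
\end{equation}
where $\chi$ is a product of values of $\psi$ on letters and depends only on $k$, and the integer
$J$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
The members of both lists are admissible and have length $O(K)$. We apply Lemma~\ref{lem-sep} to
$u$ and $v$, with $O(K)$ in place of $m$ and $c_1K$ in place of $K$. Its relative error is at most
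$\theta^{c_1K}2^{O(K)}$, and we choose $c_1$ so that this is at most $r^{5NK}$. The lists have the
same number of members, so the separating powers of $g$ cancel:
\[
\frac{\phi_\beta(u)}{\phi_\beta(v)}=
\prod_{i=1}^k\prod_{\pi\in S_N}\crs_\beta(w_\pi(y_i,z_i))^{\varepsilon_i\sgn(\pi)}\cdot
(1+r^{4NK}\E).
\]
Now insert Lemma~\ref{lem-channel} and use
$\psi_\alpha=\prod_{\beta\in\Theta}\phi_\beta^{-ea_{\alpha\beta}}$. Terms of second order are again
absorbed by $r^{4NK}\E$, and \eqref{eq-ratio} follows.

For \eqref{eq-base}, we also apply Lemma~\ref{lem-sep} to each member of the lists. Whatever the
sign is, the two members that a list receives for $(i,\pi)$ together contain $2N$ copies of each of
$y_i$ and $z_i$, and always the same number of copies of each further letter. \qed
\end{proof}

Consider one layer of a layered circuit. A \emph{$(B,\delta)$-encoding} of this layer consists of a
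pair $(u,v)$ of admissible words for each gate, a vector $b\in\C^\Lambda$ without zero entries, and
a vector $s\in\C^\Lambda\setminus\{0\}$. We require, for every gate with value $f$ and pair $(u,v)$:
\begin{enumerate}
\item[(E1)] $|f|\leq B$, and $|b_\alpha|\leq B|b_\beta|$ for all $\alpha,\beta\in\Lambda$;
\item[(E2)] $\|\psi(u)/b-\mathbf{1}\|\leq\delta$ and $\|\psi(v)/b-\mathbf{1}\|\leq\delta$;
\item[(E3)] $\|\psi(u)-\psi(v)-fs\|\leq\delta\|s\|$.
\end{enumerate}
The vectors $b$ and $s$ serve only for the analysis and are never computed.

\begin{lemma} \label{lem-step}
There are integer constants $B_0,c_2,c_3,c_4\geq2$ such that for all $m\geq1$, gadgets with
$K=c_2m$ yield the following encodings, by words of length at most $c_4m$.
\begin{enumerate}
\item A $(B_0,2^{-m})$-encoding of layer $0$.
\item A $(B^{c_3},B^{c_3}\delta)$-encoding of layer $j+1$, given a $(B,\delta)$-encoding of layer
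$j$ by words of length at most $m$, where $B\geq2$ and $2^{-m}\leq\delta\leq1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(u,v)$ be the gadget of the single triple with sign $+1$ and two empty words. If $c_2$ is
large, then \eqref{eq-A} and \eqref{eq-ratio} give $0<\|\psi(u)/\psi(v)-\mathbf{1}\|\leq2^{-m}$. Put
$b=\psi(v)$ and $s=\psi(u)-\psi(v)$. We encode the values $1$, $0$ and $-1$ by $(u,v)$, $(v,v)$ and
$(v,u)$. Then (E2) and (E3) hold. All entries of $\psi(g)$ have the same modulus, so
\eqref{eq-base} gives (E1) with a constant $B_0$.

(2) Let $(u,v)$ be the pair of the distinguished gate of layer $j$. By (E3), the norm of
$\psi(u)-\psi(v)$ lies between $\|s\|/2$ and $2\|s\|$. It is nonzero, so
Lemma~\ref{lem-liouville} yields $\|s\|\geq2^{-O(m)}$, with a constant that does not depend on $j$.
We can therefore choose $c_2$ such that the terms $\E$ in Lemma~\ref{lem-gadget} have norm at most
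$2^{-m}\min\{1,\|s\|^2\}\leq\delta\min\{1,\|s\|^2\}$.

Consider a gate of layer $j+1$ with value $f=f_1f_2+f_3f_4$, and let $(u_i,v_i)$ encode $f_i$. We
assign to it the gadget $(u',v')$ of the eight triples
\[
(+,u_i,u_{i+1}),\ (+,v_i,v_{i+1}),\ (-,u_i,v_{i+1}),\ (-,v_i,u_{i+1})\qquad(i\in\{1,3\}).
\]
By (E1) and (E3), the argument of $A_K$ in \eqref{eq-ratio} is
\[
\sum_{i\in\{1,3\}}\bigl(\psi(u_i)-\psi(v_i)\bigr)\bigl(\psi(u_{i+1})-\psi(v_{i+1})\bigr)
=fs^2+O(B\delta\|s\|^2).
\]
Hence, by \eqref{eq-A},
\begin{equation} \label{eq-next}
\psi(u')/\psi(v')-\mathbf{1}=f\cdot A_K(s^2)+O\bigl(B\delta\,r^{4NK}\|s\|^2\bigr).
\end{equation}
Let $\nu=32N\cdot N!$ and define
\begin{equation} \label{eq-new}
b'=\chi\cdot\psi(g)^J\cdot b^{\nu},\qquad s'=b'\cdot A_K(s^2).
\end{equation}
These vectors are the same for all gates of layer $j+1$. We have $|f|\leq2B^2$ and
$|b'_\alpha/b'_\beta|=O(B^\nu)$. By \eqref{eq-base} and (E2), both $\psi(u')$ and $\psi(v')$ have
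the form $b'(\mathbf{1}+O(\delta))$. Multiplying \eqref{eq-next} with $\psi(v')$ gives
\[
\psi(u')-\psi(v')=fs'+O\bigl(B^2\delta\,\|b'\|\,r^{4NK}\|s\|^2\bigr).
\]
Since $\|s^2\|=\|s\|^2$, the lower bound in \eqref{eq-A} shows that
\[
\|s'\|\geq a^{-1}r^{4NK}\|s\|^2\min_{\alpha\in\Lambda}|b'_\alpha|>0 .
\]
So the error is $O(B^{\nu+2}\delta\|s'\|)$. As $B\geq2$, conditions (E1)--(E3) hold for layer $j+1$
if $c_3$ is large enough. \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm-sim}.}
Put $B_j=B_0^{c_3^j}$. Choose $m=c_5^{n+1}$, where the constant $c_5$ ensures
$2^m\geq16|\Lambda|B_n^3$ for all $n$. We start with Lemma~\ref{lem-step}(1) for this $m$ and then
apply Lemma~\ref{lem-step}(2) layer by layer. Layer $j$ receives a $(B_j,\delta_j)$-encoding by
words of length at most $c_4^{j+1}m$, where
\[
2^{-m}\leq\delta_j=2^{-m}B_1\cdots B_j\leq2^{-m}B_j^2\leq\tfrac12 .
\]

Let $(u,v)$ and $(u_1,v_1)$ be the pairs of the output gate and of the distinguished gate in layer
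$n$. Put $f=\val(\mathcal{C})$, $\mathbf{d}=\psi(u)-\psi(v)$ and
$\mathbf{d}_1=\psi(u_1)-\psi(v_1)$. By (E3), we have $\|\mathbf{d}_1\|\geq\|s\|/2>0$ and
$\|\mathbf{d}-f\mathbf{d}_1\|\leq2B_n\delta_n\|s\|$. With the standard Hermitian inner product, let
\[
F=\frac{\operatorname{Re}\,\langle\mathbf{d},\mathbf{d}_1\rangle}
{\langle\mathbf{d}_1,\mathbf{d}_1\rangle}.
\]
The Cauchy--Schwarz inequality gives $|F-f|\leq4\sqrt{|\Lambda|}\,B_n\delta_n\leq1/4$.

It remains to return from $\bH$ to $M$. For each letter of $\Omega$, fix a word over $\Sigma$ whose
value lies in $\bG^0$ and has the same image in $\bH_{\mathrm{ad}}$. We substitute these words into
$u,v,u_1,v_1$. The centre of $\bH$ acts on $\mathcal{V}_\alpha$ by scalars, so it leaves
$\psi_\alpha$ invariant. Let $l\geq2N$ be a multiple of the order of the centre. Then
$\phi_\alpha^l$ and $\phi_\alpha^l\psi_\alpha$ are regular functions on $\bH_{\mathrm{ad}}$. Their
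pullbacks to $\bG^0\subseteq\SL_d(\C)$ are polynomials in the matrix entries with algebraic
coefficients, and the first does not vanish at our four matrices. These matrices are real, so $F$
is a fixed rational function of their entries with real algebraic coefficients, and it is defined
there.

The four words have length at most $c^{n+1}$ for a constant $c$. The SLPs need a constant number of
gates for each gate of $\mathcal{C}$, and $O(n)$ gates per layer for the powers $g^K$ and
$g^{c_1K}$. They can clearly be written down in polynomial time. \qed

\section{The compressed membership problem for non-solvable monoids} \label{sec-pos}

Our first application concerns circuits in arbitrary dimension.

\begin{theorem} \label{thm-pos}
Let $M$ be a f.g. submonoid of $\GL_d(\Z)$. For every semialgebraic set $S$, the problem
$\CMP(M,S)$ belongs to $\mathsf{P}^{\Pos}$. If $M$ is not virtually solvable, then there is a
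semialgebraic set $S\subseteq(\mathbb{R}^{d\times d})^4$ such that $\Pos$ is polynomial time
many-one reducible to $\CMP(M,S)$.
\end{theorem}

\begin{proof}
An SLP translates gate by gate into arithmetic circuits for the entries of its value. Membership in
$S$ is then decided by a constant number of sign tests. For the lower bound, let $S$ be the set of
points where the function $F$ from Theorem~\ref{thm-sim} is defined and larger than $1/2$, and use
Lemma~\ref{lem-layer}. \qed
\end{proof}

In dimension two, the set $S$ can be chosen independently of $M$.

\begin{theorem} \label{thm-trace}
Let $M$ be a f.g. submonoid of $\GL_2(\Z)$ that is not virtually solvable, for instance
$\SL_2(\mathbb{N})$ or a free subgroup of rank two. Deciding whether two SLPs satisfy
$\tr(\val(\mathcal{G}_1))>\tr(\val(\mathcal{G}_2))$ is equivalent to $\Pos$ under polynomial time
many-one reductions.
\end{theorem}

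\begin{proof}
The difference of the traces is computed by an arithmetic circuit, which gives one reduction. For
the other, we inspect Section~\ref{sec-sim}. Here $\bG^0=\bH=\SL_2(\C)$, and the elements of
$\Gamma$ are elements of $M$ up to sign. There is one simple root, and its fundamental
representation is the standard one. The element $g$ has real eigenvalues $\lambda^{\pm1}$ with
$|\lambda|>1$, and we choose a real eigenbasis. Then $\psi=\phi^{-2}$ is positive, the constant
$\gamma$ is real, and $A_K$ is multiplication with $-2\gamma\psi(g)^{4K}$. By \eqref{eq-new}, the
number $b$ is positive in all layers, and $s$ has the sign of $-\gamma$ in all layers $j\geq1$.

Given an arithmetic circuit $\mathcal{C}$, we apply the construction to a layered circuit for the
odd number $f=2\,\val(\mathcal{C})-1$. Let $(u,v)$ be the pair of the output gate. By (E3), the
number $\psi(u)-\psi(v)$ is nonzero and has the sign of $-\gamma f$. Exchange $u$ and $v$ if
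$\gamma<0$. Then $\phi(u)^2-\phi(v)^2$ is nonzero, and it is positive if and only if
$\val(\mathcal{C})>0$.

Let $m$ bound the lengths of $u$ and $v$. From $\tr(x^2)=\tr(x)^2-2$ for $x\in\SL_2(\C)$ we get
\[
\tr\bigl((ug^K)^2\bigr)-\tr\bigl((vg^K)^2\bigr)
=\lambda^{2K}\bigl(\phi(u)^2-\phi(v)^2\bigr)+\rho,\qquad|\rho|\leq2^{O(m)} .
\]
By Lemma~\ref{lem-liouville}, the first term dominates if $K$ is a large constant multiple of $m$.
We output SLPs for $(ug^K)^2$ and $(vg^K)^2$. Since these are squares, the signs that distinguish
$\Gamma$ from $M$ disappear. \qed
\end{proof}

\section{Iterated multiplication} \label{sec-words}

Let $\Sigma\subseteq\GL_d(\Z)$ be a fixed finite set that generates the monoid $M$. \emph{Iterated
multiplication in $M$} maps a word over $\Sigma$ to the entries of its value, written in binary.
For this function we obtain a dichotomy.

\begin{theorem} \label{thm-words}
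Let $M$ be a f.g. submonoid of $\GL_d(\Z)$. If $M$ is virtually solvable, then iterated
multiplication in $M$ is in $\NC^1$. Otherwise, its entries are functions in $\Gap$, and it is
$\Gap$-hard.
\end{theorem}

\begin{proof}
For the first claim we repeat the argument of \cite[Appendix]{KL15}. By the Lie--Kolchin theorem,
the group $G$ generated by $M$ has a normal subgroup $H$ of finite index that is triangular over a
number field. The images of all prefixes of a word of length $\ell$ in the finite group $G/H$ can
be computed in $\NC^1$. With their help we rewrite the word as a product of $\ell$ elements of a
fixed finite subset of $H$, followed by a coset representative. Each entry of a product of $\ell$
triangular matrices is a sum of $O(\ell^{d-1})$ products of $\ell$ numbers from a fixed finite
subset of the number field. These can be computed in $\TC^0$, by iterated multiplication of
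polynomials followed by division by a minimal polynomial.

Multiplying along a balanced binary tree shows that the entries are in $\Gap$ for every $M$. Now
suppose that $M$ is not virtually solvable, and take a function in $\Gap$. By
Lemma~\ref{lem-layer}, it is computed on inputs of length $\ell$ by a layered circuit of depth
$n=O(\log\ell)$. The four words from Theorem~\ref{thm-sim} then have length polynomial in $\ell$.

The two words of a gadget differ only by a permutation of letters. By induction, the same holds for
all words in one layer, so they have the same length over $\Sigma$. The input bits only influence
the choice between $(u,v)$ and $(v,v)$ in layer $0$. Hence each letter of the four words is constant
or depends on a single input bit. This dependence can be computed in logarithmic space: we descend
through the layers and store only the current layer, gate, word of the pair and position.

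We evaluate the four words with oracle gates. By Lemma~\ref{lem-liouville}, the denominator of $F$
has modulus at least $2^{-\ell^{O(1)}}$ at the resulting matrices. So polynomially many bits of the
coefficients of $F$ suffice to compute its value up to an error of $1/8$, and this can be done in
$\TC^0$. The nearest integer is the value of the circuit. \qed
\end{proof}

The entries of a product of the two generators of $\SL_2(\mathbb{N})$ count paths in a planar
branching program of width two \cite{AABDL99,MSS12}. Conversely, the number of paths in any
branching program of bounded width is a function in $\Gap$. This gives the last statement below.

\begin{corollary}
Unless all functions in $\Gap$ are in $\NC^1$, iterated multiplication in a f.g. submonoid $M$ of
$\GL_d(\Z)$ is in $\NC^1$ if and only if $M$ is virtually solvable. Counting paths in planar
branching programs of width two is in $\NC^1$ if and only if all functions in $\Gap$ are.
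\end{corollary}

\end{document}
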